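# Optimal circuit-level fault tolerance of cat codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cat codes protect a qubit in one bosonic mode against both loss and phase errors, but simulations show that much of this protection disappears once the error-correction circuit is itself noisy. Here, we ask how much of it can be recovered. We give a memory circuit built from coherent states, controlled rotations and phase measurements, and reduce its fidelity under circuit-level noise exactly to a probability over independent classical variables. We prove that the circuit outperforms an unencoded qubit at 1% loss and 0.1% dephasing per location. This is ten times the loss at the break-even point previously quoted for unsqueezed cat codes in the same noise model. For loss and dephasing both of order $\gamma$, we show that the logical error falls as $\exp[-c\,\gamma^{-1/3}\ln^{2/3}(1/\gamma)]$. No single-mode code, of any energy and with perfect recovery, can improve on this except in the value of $c$.

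## 1 Introduction

Bosonic codes store a protected qubit in a single oscillator. Cat codes [2,3] are among the best developed, and were the first to reach break even experimentally [4]. Grimsmo, Combes and Baragiola [5] gave two teleportation-based error-correction (EC) gadgets for them, the Knill and hybrid gadgets. With noiseless gadgets, these break even at noise strengths of a few percent. Noisy measurements were studied in Ref. [6].

My, Qin and Ng [1] let every circuit component be faulty. They showed that both gadgets meet a formal fault-tolerance criterion, and simulated the ratio $R$ of encoded to unencoded infidelity. With an optimized waiting time, their hybrid gadget reaches $R=1$ at loss and dephasing strengths $(\gamma_{\rm loss},\gamma_{\rm ph})\approx(10^{-3},7\times10^{-4})$. At $(1.6\times10^{-3},10^{-3})$ they report $R=2.12$, or $R=0.78$ with 6 dB of squeezing. Later work has addressed ancilla preparation [7] and the physical two-mode gate [8]. We know of no better break-even figures in this noise model.

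This leaves two questions. Can the same components tolerate more noise? And how far is a noisy cat-code circuit from the best that one mode allows? For the second, codes have been optimized and compared numerically [9,10]. Ouyang and Campbell [11] proved a no-go theorem for codes with a fixed spacing in Fock space, but it does not constrain general single-mode codes at weak noise.

### 1.1 Summary of results

We first arrange the components of the hybrid gadget so that losses are counted at every time step, including on both sides of each teleportation gate. The noisier teleportation is done only rarely. The circuit needs no squeezing and no separate source of cat states. We solve it exactly, at finite amplitude and for any number of rounds (Theorem 1).

We then prove $R\le0.45$ at $(1.6\times10^{-3},10^{-3})$ and $R\le0.94$ at $(10^{-2},10^{-3})$, with data modes of mean photon number below ten (Theorem 2). These numbers come from evaluating explicit bounds; no simulation is involved.

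Finally, we find the optimal weak-noise scaling of the logical error over all single-mode codes, and show that cat codes attain it under circuit-level noise (Theorem 3).

Several ingredients are known. Modular number measurement, its use for preparing cat states, and the teleportation step come from Ref. [5]. Repeated parity tracking is the method of Refs. [3,4], and software tracking of a known number shift appears in Ref. [7]. Our exact solution uses the rotor picture of rotation codes [12] and the idea of a subsystem decomposition [13,14].

### 1.2 Organization of the article

Section 2 sets out the noise model and the circuit. Section 3 gives the exact solution, Sec. 4 derives the performance bounds, and Sec. 5 discusses their limits. The longer proofs are in the appendices.

## 2 Preliminaries

### 2.1 The error model

We use the model of Ref. [1]. Write $\gamma\equiv\gamma_{\rm loss}$ and $\eta\equiv e^{-\gamma}$. The loss channel has Kraus operators $A_k\propto\eta^{\hat n/2}\hat a^k$, with
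$$A_k|n\rangle=\sqrt{\ell_k(n)}\,|n-k\rangle,\qquad \ell_k(n)\equiv\binom nk(1-\eta)^k\eta^{n-k}.$$
The dephasing channel applies $R(\theta)\equiv e^{i\theta\hat n}$, with $\theta$ a centred Gaussian of variance $\gamma_{\rm ph}$.

Every operation takes one time step. Both channels act independently on each mode after a preparation, gate or idle step, and before a measurement. Each such place is a *location*.

### 2.2 Cat codes and CROT gates

Fix the code order $N$, and write the photon number as $n=Nm+u$. We call the integer $u$ the *offset*. The cat codewords with offset $u$ are the even-$m$ and odd-$m$ parts of a coherent state. A loss lowers $u$ by one and leaves $m$ unchanged.

The two-mode gate is $\mathrm{CROT}(\varphi)\equiv e^{i\varphi\hat n\otimes\hat n}$. For $\varphi=\pi/N^2$, it multiplies $|Nm+u,\,Nm'+u'\rangle$ by
$$(-1)^{mm'}\,e^{i\pi mu'/N}\,e^{i\pi m'u/N}\,e^{i\pi uu'/N^2}.\tag{1}$$
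This is a logical CZ, together with a rotation of each mode by $\pi/N^2$ times the offset of the other.

### 2.3 Measurements

We use the canonical phase measurement. On the coherent state $|\sqrt\mu\rangle$, its outcome $\theta\in(-\pi,\pi]$ has the even density
$$\varrho_\mu(\theta)=\frac1{2\pi}\Big|\sum_{n\ge0}c(n)e^{in\theta}\Big|^2,\qquad c(n)\equiv\sqrt{e^{-\mu}\mu^n/n!}.$$
Appendix A proves the following tail bound.

**Lemma 1.** *For $\mu\ge20$ and $0<b\le1$, $\Pr(|\theta|\ge b)\le36\mu^2e^{-2\mu b^2/5}$.*

To *probe* a data mode, we apply $\mathrm{CROT}(2\pi/N)$ between it and a fresh coherent state $|\beta\rangle$. We measure the phase of that ancilla and round to a multiple of $2\pi/N$, which gives a reading of $n\bmod N$. This is the first half of the hybrid gadget. The ancilla has three noisy locations, and the data mode is occupied for one step.

### 2.4 The error correction gadget

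The qubit passes along data modes $j=1,\dots,L$. Each follows the schedule below, and location $i$ of a mode belongs to its step $i$.

| Step | Operation |
|---|---|
| $1$ | prepare a coherent state of mean photon number $\mu e^{(w+9)\gamma}$ |
| $2$ | probe |
| $3$ | entry gate: $\mathrm{CROT}(\pi/N^2)$ with mode $j-1$ |
| $4,5$ | probe (mode $j-1$ is measured in step 5) |
| $6,\dots,w+5$ | storage for $w$ steps, with a probe in each |
| $w+6$ | probe |
| $w+7$ | exit gate: $\mathrm{CROT}(\pi/N^2)$ with mode $j+1$ |
| $w+8$ | probe |
| $w+9$ | phase measurement, with outcome $\phi_j$ |

An EC gadget consists of the last four steps of one mode and the first five of the next. A *window* is the set of locations between two consecutive probes of a mode. The entry window is $\{2,3\}$, the exit window is $\{w+6,w+7\}$, and every other window is a single location.

All corrections are done in software. For each mode we keep an estimate $\tilde u$ of the offset, starting from the first reading. At each later probe, we lower $\tilde u$ by the number in $\{0,\dots,N-1\}$ that makes it agree with the new reading modulo $N$. For the entry and exit gates we use $\tilde u_j^{\rm in}$ and $\tilde u_j^{\rm out}$, the averages of the estimates just before and just after the gate. The logical $X$ outcome of mode $j$ is
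$$(-1)^{s_j}=\operatorname{sgn}\cos N\Big[\phi_j-\frac{\pi}{N^2}\big(\tilde u^{\rm out}_{j-1}+\tilde u^{\rm in}_{j+1}\big)\Big],\tag{2}$$
and we record the teleportation byproduct $HZ^{s_j}$.

As in Ref. [1], the circuit starts and ends with noise-free maps. Ours are teleportations from and to bare qubits, labelled $0$ and $L+1$. They use the gate $e^{i\pi q(\hat n-\tilde u)/N}$, where $q\in\{0,1\}$ is the value of the qubit.

- The *encoder* prepares mode 1 with mean photon number $\mu e^{4\gamma}$ and measures $n\bmod N$ perfectly. It applies the gate and measures qubit $0$ in the $X$ basis. Mode 1 then joins the schedule at step $w+6$.
- The *decoder* takes mode $L$ after step 5, measures $n\bmod N$ perfectly, and applies the gate with a qubit in $|+\rangle$. It attenuates the mode to mean photon number $\mu$, measures its phase, and undoes all byproducts.

Both maps have intrinsic errors, which we count against the circuit. The bare qubits have zero offset in Eq. (2). We write $\varepsilon$ for the entanglement infidelity from qubit $0$ to qubit $L+1$.

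## 3 Formal fault tolerance of the EC gadget

The criterion of Ref. [1] limits the number of losses and the total rotation angle, and takes the measurements to be correct within those limits. To bound $\varepsilon$, we must also handle the finite phase spread of the states. We do this with the following mutually independent random variables.

- Location $i$ of each data mode has a Poisson loss count of mean $\mu(e^\gamma-1)e^{(w+9-i)\gamma}$.
- Data mode $j$ has an angle $\theta_j$ drawn from $\varrho_\mu$. It also has a centred Gaussian $G_j$, whose variance is $\gamma_{\rm ph}$ times its number of locations.
- Each noisy probe has a reading error, the integer nearest to $N(\theta+G)/2\pi$, taken modulo $N$. Here $\theta$ is drawn from $\varrho_{\beta^2\eta^3}$, and $G$ is a centred Gaussian of variance $3\gamma_{\rm ph}$.

The offset of a mode is defined up to one overall multiple of $N$. We fix this by requiring $u-\tilde u\in(-N/2,N/2]$ at the first probe. Let $\Delta_j^{\rm in}$ and $\Delta_j^{\rm out}$ be the values of $u-\tilde u$ at the two gates of mode $j$, and set $\Delta_0^{\rm out}=\Delta_{L+1}^{\rm in}=0$. These depend only on the loss counts and reading errors. For $1\le j\le L$, define
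$$\delta_j\equiv\frac\pi{N^2}\big(\Delta_{j-1}^{\rm out}+\Delta_{j+1}^{\rm in}\big),\qquad(-1)^{e_j}\equiv\operatorname{sgn}\cos N(\theta_j+G_j+\delta_j),$$
and let $e_{L+1}\equiv\Delta_L^{\rm out}/N\bmod2$.

**Theorem 1.** *For all parameter values, $1-\varepsilon$ equals the probability that $\sum_{j\,\rm odd}e_j$ and $\sum_{j\,\rm even}e_j$ are both even.*

The proof is in App. B. Call a run *tracked* if all readings are correct and every window has fewer than $N$ losses. In a tracked run, $\tilde u=u$ at every probe, so $e_{L+1}=0$. If a gate's window has $k_-$ losses before the gate and $k_+$ after it, then $\Delta=(k_+-k_-)/2$. Each such loss therefore adds $\pm\pi/2N^2$ to the $\delta$ of the partner mode. It follows that
$$\varepsilon\le\Pr(\text{not tracked})+\sum_{j=1}^LP_j,\qquad P_j\equiv\Pr(e_j=1\mid\text{tracked}).\tag{3}$$
The bound grows only linearly with the number of rounds. The limit of $N-1$ losses applies to each window separately, whereas in Ref. [1] it is shared between a gadget and its input.

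## 4 Performance of the EC gadget

### 4.1 Setup

Following Ref. [1], we consider an extended rectangle (exRec): two EC gadgets separated by $w$ storage steps, so that $L=3$. The benchmark is a qubit kept in the Fock states $|0\rangle$ and $|1\rangle$ for $w$ steps. Its entanglement infidelity is
$$\varepsilon_{\rm bm}(w)=\tfrac14\big[3-e^{-w\gamma}-2e^{-w(\gamma+\gamma_{\rm ph})/2}\big],$$
and $R\equiv\varepsilon/\varepsilon_{\rm bm}$. Time spent inside the two gadgets earns no credit.

In Ref. [1], the data mode is idle during storage. A probed step has the same duration and noise as an idle one, so the storage task is unchanged. We nevertheless also treat a variant in which only idle steps are credited.

### 4.2 Break even

**Theorem 2.** *For $N=2$ and $\beta=9$, the exRec obeys the following bounds.*

| Case | $\gamma_{\rm loss}$ | $\gamma_{\rm ph}$ | $\mu$ | $w$ | $R$ |
|---|---|---|---|---|---|
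| (a) | $10^{-2}$ | $10^{-3}$ | 4 | 41 | $\le0.94$ |
| (b) | $2\times10^{-3}$ | $2\times10^{-3}$ | 9 | 21 | $\le0.81$ |
| (c) | $1.6\times10^{-3}$ | $10^{-3}$ | 9 | 31 | $\le0.45$ |
| (d) | $1.6\times10^{-3}$ | $10^{-3}$ | 9 | 31 | $<1$ |

*In case (d), only the storage steps $8,11,\dots,35$ are probed, and the benchmark runs only for the 21 idle steps.*

*Proof.* We bound the terms of Eq. (3).

*Readings.* A wrong reading requires $|\theta|\ge1$ or $|G|\ge\pi/2-1$. We have $\beta^2\eta^3\ge78$ and $3\gamma_{\rm ph}\le0.006$, so Lemma 1 and the Gaussian tail bound put its probability below $10^{-7}$. The $w+10$ noisy probes contribute less than $10^{-5}$ in total.

*Windows.* A Poisson count of mean $\lambda$ exceeds one with probability at most $\lambda^2/2$. The exit and entry windows have means
$$\lambda_{\rm out}=\mu(e^{4\gamma}-e^{2\gamma}),\qquad\lambda_{\rm in}=\lambda_{\rm out}e^{(w+4)\gamma},$$
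and there are two of each. Mode 3 has two single-location windows, each of mean at most $\lambda_{\rm in}/2$. The means for the single-location windows of mode 2 form a geometric sequence. All windows together thus contribute at most
$$S\equiv\lambda_{\rm out}^2+\tfrac54\lambda_{\rm in}^2+\tfrac12\mu^2\tanh(\gamma/2)\big[e^{2(w+6)\gamma}-e^{8\gamma}\big].\tag{4}$$
In case (d), the single-location windows of mode 2 merge in groups of at most three. By the Cauchy–Schwarz inequality, it suffices to triple the last term.

*Phases.* Let $C_d\equiv\sum_nc(n)c(n+d)$, which is the mean of $\cos d\theta$ under $\varrho_\mu$. For $G$ of variance $v$, the Fourier series of $\operatorname{sgn}\cos$ gives
$$\Pr[\cos2(\theta+G+\delta)<0]=\frac12-\frac2\pi\sum_{l=1,3,\dots}(-1)^{(l-1)/2}\,T_l\cos2l\delta,\qquad T_l\equiv\frac{C_{2l}}{l}e^{-2l^2v}.$$
The sequence $c(n)$ is log-concave, so its autocorrelation $C_d$ is log-concave and even. Hence $T_l$ decreases with $l$. For $\delta=0$ the signs alternate, and for $\delta=\pm\pi/8$ they alternate in pairs. The two probabilities are therefore at most, respectively,
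$$p_0=\tfrac12-\tfrac2\pi(T_1-T_3+T_5-T_7+T_9-T_{11}),\qquad p_1=\tfrac12-\tfrac{\sqrt2}\pi(T_1+T_3-T_5-T_7).$$
For $\delta=\pm\pi/4$, the probability is $1/2$.

In a tracked run, the windows remain independent, and each contains a loss with probability $q=\lambda/(1+\lambda)$. Define
$$P(q,q',v)\equiv(1-q)(1-q')\,p_0+(q+q'-2qq')\,p_1+\tfrac12qq'.$$
Modes 1, 2 and 3 have $4$, $w+9$ and $5$ locations, so
$$P_1\le P(q_{\rm in},0,4\gamma_{\rm ph}),\quad P_2\le P\big(q_{\rm in},q_{\rm out},(w+9)\gamma_{\rm ph}\big),\quad P_3\le P(0,q_{\rm out},5\gamma_{\rm ph}).\tag{5}$$

*Evaluation.* The series for $C_d$ converge factorially. To within $10^{-5}$, they give

| $\mu$ | $C_2$ | $C_6$ | $C_{10}$ | $C_{14}$ | $C_{18}$ | $C_{22}$ |
|---|---|---|---|---|---|---|
| 4 | 0.85860 | 0.28966 | 0.04344 | 0.00354 | 0.00018 | 0.00001 |
| 9 | 0.94248 | 0.59021 | 0.23789 | 0.06437 | 0.01222 | 0.00170 |

Evaluating Eqs. (4) and (5), with errors rounded up and the benchmark rounded down, we obtain

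| Case | $S$ | $P_2$ | $P_1+P_3$ | $\varepsilon$ | $\varepsilon_{\rm bm}$ |
|---|---|---|---|---|---|
| (a) | 0.0868 | 0.0520 | 0.0348 | 0.1737 | 0.1850 |
| (b) | 0.0071 | 0.0155 | 0.0020 | 0.0247 | 0.0308 |
| (c) | 0.0057 | 0.0072 | 0.0012 | 0.0142 | 0.0318 |
| (d) | 0.0130 | 0.0072 | 0.0012 | 0.0215 | 0.0217 |

The stated ratios follow. ∎

Case (a) has ten times the loss of the unsqueezed break-even point quoted in Ref. [1], and stronger dephasing. It has six times the loss of the squeezed operating point quoted there. Case (c) improves on both $R=2.12$ and the squeezed value $R=0.78$ at identical noise strengths. Under the stricter accounting of case (d), our bound is still below half the unsqueezed value, although it does not reach the squeezed one.

### 4.3 Optimal scaling at weak noise

We now let the code order grow as the noise weakens. Define
$$\Lambda\equiv\gamma^{-1/3}\ln^{2/3}(1/\gamma),\qquad t\equiv[\gamma\ln(1/\gamma)]^{-1/3},$$
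so that $t\ln(1/\gamma)=1/(\gamma t^2)=\Lambda$.

**Theorem 3.** *Fix $w$ and the ratio $\gamma_{\rm ph}/\gamma>0$. There are constants $c,C>0$ such that the following hold for all sufficiently small $\gamma$.*

*(i) With $N=\lceil t\rceil$ and $\mu=\beta^2=1/\gamma$, the exRec has $\varepsilon\le e^{-c\Lambda}$ under circuit-level noise.*

*(ii) Any encoding of a qubit into one mode, followed by one noisy location and any recovery channel, has entanglement infidelity at least $e^{-C\Lambda}$. No symmetry or energy constraint is assumed.*

*Proof of (i).* Let $K$ be the total number of losses from the data modes. Suppose that $K\le N/2$, and that every data and probe angle $\theta$ and $G$ is smaller than $\pi/8N$ in modulus. Then the run is tracked, $|\delta_j|\le\pi/4N$, and every $e_j$ vanishes.

The count $K$ is Poisson with mean $\lambda=O(1)$, so
$$\Pr(K>N/2)\le(2e\lambda/N)^{N/2}=e^{-\Omega(\Lambda)}.$$
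There are $O(1)$ angles. By Lemma 1 and the Gaussian tail bound, each violates its condition with probability at most $O(\gamma^{-2})\,e^{-\Omega(1/\gamma N^2)}=e^{-\Omega(\Lambda)}$. Theorem 1 completes the proof. ∎

Part (ii) is proved in App. C. The idea is that a superposition of small rotations can confine any state to a narrow range of photon numbers. An uncertain number of losses then destroys its entanglement with a reference. Together, the two steps cost only a factor $e^{-O(\Lambda)}$.

At weak noise, faulty circuits thus cost at most a constant factor in noise strength. For any fixed $\xi>(C/c)^3$, the noisy cat-code exRec at $\gamma/\xi$ outperforms every perfectly corrected single-mode code at $\gamma$.

*Remark.* The scaling in (i) survives losses that occur during a gate, provided cat states are supplied as in Ref. [1]. Start each data mode in the normalized $n\equiv0\pmod N$ part of its coherent state, omit the noisy probes, and start from $\tilde u=0$. Two such teleportations are essentially the Knill gadget. A loss during the cross-Kerr evolution replaces $u$ in Eq. (1) by its time average, so $|\delta_j|\le\pi K/N^2$. The losses and angles are distributed as before, conditioned on zero initial residue. That event has probability at least $1/N-e^{-\mu[1-\cos(2\pi/N)]}\ge1/2N$ per mode. The proof then goes through with $K\le N/4$ and an extra factor $(2N)^3$.

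## 5 Discussion

We have shown that counting losses often and teleporting rarely brings the circuit-level loss tolerance of cat codes to the percent level. We have also shown that cat codes attain the best scaling available to a single mode when loss and dephasing are comparable.

Theorem 2 relies on the convention of Ref. [1] that noise follows each gate. A photon lost from a probe during its gate would rotate the data by a large angle. The hybrid gadget with a coherent ancilla has the same weakness. By the remark above, the optimal scaling does not depend on this convention.

The operating points in Theorem 2 are sufficient conditions, and the true break-even region may be larger. The constants $c$ and $C$ that our proofs give are far apart. Determining the optimal constant, and extending the analysis from storage to universal computation, remain open.

## References

1. L. D. H. My, S. Qin and H. K. Ng, "Circuit-level fault tolerance of cat codes", Quantum **9**, 1810 (2025).
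2. P. T. Cochrane, G. J. Milburn and W. J. Munro, Phys. Rev. A **59**, 2631 (1999).
3. M. Mirrahimi et al., New J. Phys. **16**, 045014 (2014).
4. N. Ofek et al., Nature **536**, 441 (2016).
5. A. L. Grimsmo, J. Combes and B. Q. Baragiola, Phys. Rev. X **10**, 011058 (2020).
6. T. Hillmann, F. Quijandría, A. L. Grimsmo and G. Ferrini, PRX Quantum **3**, 020334 (2022).
7. M. Hanks et al., "Use of faulty states in cat-code error correction", arXiv:2412.15134.
8. S. Qin et al., "Single-tone drive-enhanced CROT gate for bosonic quantum error correction", arXiv:2609.07076.
9. P. Leviant, Q. Xu, L. Jiang and S. Rosenblum, Quantum **6**, 821 (2022).
10. K.-X. Wen, D.-L. Hu, S. Li and Z.-L. Xiang, arXiv:2602.24102.
11. Y. Ouyang and E. T. Campbell, "Trade-offs on number and phase shift resilience in bosonic quantum codes", arXiv:2008.12576.
12. Y. Xu, Y. Wang and V. V. Albert, arXiv:2311.07679.
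13. G. Pantaleoni, B. Q. Baragiola and N. C. Menicucci, Phys. Rev. Lett. **125**, 040501 (2020).
14. T. Matsuura, N. C. Menicucci and H. Yamasaki, Nat. Commun. **17**, 1709 (2026).

## A Errors in the phase measurement

Here, we prove Lemma 1. We may assume $b\ge\mu^{-1/2}$, since the bound otherwise exceeds one. Extend $c(z)=e^{-\mu/2}\mu^{z/2}\Gamma(z+1)^{-1/2}$ analytically to $\operatorname{Re}z>0$. The product formula for $\Gamma$ gives
$$|c(x+iv)|=c(x)\prod_{j\ge1}\Big[1+\frac{v^2}{(x+j)^2}\Big]^{1/4}\le c(x)\,e^{v^2/4x}.$$
For every $s>0$ we have $\Gamma(x+1)\ge s^xe^{-s}$, so $c(x)^2\le e^{s-\mu}(\mu/s)^x$. The choices $s=\mu$ and $s=e\mu$ give $\int_0^\infty c(x)\,dx\le2\mu+2$.

Pick a half-integer $x_0\in[\mu/5,\mu/4]$. The choice $s=\mu/4$ gives $c(x_0)\le e^{-\mu/5}$. The Chernoff bound likewise gives $\sum_{n<x_0}c(n)^2\le e^{-2\mu/5}$.

Let $b\le\theta\le\pi$. By the residue theorem,
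$$\sum_{n>x_0}c(n)e^{in\theta}=\oint\frac{c(z)e^{iz\theta}}{e^{2\pi iz}-1}\,dz,$$
where the contour bounds the half-strip $\operatorname{Re}z\ge x_0$, $|\operatorname{Im}z|\le2bx_0$. On the vertical side, the integrand is at most $c(x_0)e^{-b|v|/2}$ in modulus. On the horizontal sides it is at most $1.002\,c(x)e^{-b^2x_0}$, since $2bx_0>1$. The sum is therefore bounded by
$$\big[4/b+2.004\,(2\mu+2)\big]e^{-\mu b^2/5}\le5.2\,\mu\,e^{-\mu b^2/5}.$$
Negative $\theta$ follow by conjugation. Adding the terms $n<x_0$, by Parseval's identity and the triangle inequality, gives $\Pr(|\theta|\ge b)^{1/2}\le6\mu e^{-\mu b^2/5}$. ∎

## B Fault tolerance of the EC gadget

Here, we prove Theorem 1.

**Conditioning.** Rotating a fresh data mode by a multiple of $2\pi/N$ commutes with every gate and noise channel. It shifts $\phi_j$ by the same angle, which does not affect Eq. (2). We may therefore average over these rotations, so that each data mode starts in a mixture of states of definite $n\bmod N$.

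Condition on these residues, and on the loss counts and Gaussian angles of the data modes. Each data mode then has a definite residue at all times. A probe stays in a product state with it and is simply rotated. Its reading error is thus independent of everything else and has the law given in Sec. 3. Condition on the reading errors too, so that all $u$ and $\tilde u$ are fixed numbers.

**The conditional state.** Label Fock states by $m$. In this labelling, every loss operator, rotation and gate is diagonal, so they all commute. The operator $A_k$ maps $|\alpha\rangle$ to $|\sqrt\eta\,\alpha\rangle$ times the square root of a Poisson probability of mean $(1-\eta)\alpha^2$.

By Eq. (1), the state before the measurements is obtained by applying $\prod_j(-1)^{m_jm_{j+1}}$ to a product state, where $m=q$ for the bare qubits. The factors of this product state are:

- a Bell pair of qubit $0$ and a reference $r$;
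- the state $Z^{e_{L+1}}|+\rangle$ of qubit $L+1$;
- for each data mode, the vector
$$\sum_mc(Nm+u_j)\,e^{imN\chi_j}|m\rangle,\qquad\chi_j\equiv G_j+\frac\pi{N^2}\big(u_{j-1}^{\rm out}+u_{j+1}^{\rm in}\big),\tag{6}$$
where $u_j$ is the final offset.

The joint probability of a mode's initial residue and losses is the product of the Poisson probabilities and the squared norm of (6).

**Logical operators.** Embed each mode in $\ell^2(\mathbb Z)$ through the label $m$. Measuring $N\phi_j$ modulo $2\pi$ is then the spectral measurement of the unitary shift in $m$. Equation (2) thus defines an observable $X_j$ with $X_j^2=1$. It anticommutes with $Z_j\equiv(-1)^{m_j}$, because $Z_j$ shifts $N\phi_j$ by $\pi$.

The gates $(-1)^{m_jm_{j+1}}$ send $X_j$ to $Z_{j-1}X_jZ_{j+1}$, with missing neighbours omitted. They therefore send the two commuting operators
$$X_rX_0\prod_{j\ge2\ \rm even}X_j,\qquad Z_rZ_0\prod_{j\ \rm odd}X_j\tag{7}$$
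to products of measured $X_j$ with Pauli operators on $r$ and $L+1$. After the byproducts are undone, these images are the two stabilizers of the target Bell state. The conditional fidelity is hence the probability that both operators in (7) equal $+1$ in the product state. In that state, $X_rX_0=Z_rZ_0=1$.

**Averaging.** At fixed losses and reading errors, summing over the initial residue sums over $u_j\bmod N$. The shift of $n$ by $N$ commutes with the residue projectors. The weighted distributions of $N(\phi_j-\chi_j)$ in the vectors (6) therefore add up to that of $N\theta_j$ modulo $2\pi$, with $\theta_j$ drawn from $\varrho_\mu$. Substituting in Eq. (2) gives $X_j=(-1)^{e_j}$, which proves the theorem. ∎

## C Limit on single-mode codes

Here, we prove Theorem 3(ii). Throughout, $\gamma$ is small, and implied constants depend only on $\gamma_{\rm ph}/\gamma$.

Let $\mathcal R$ be the recovery channel and $\Phi$ the Bell projector. Define
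$$Q\equiv1-(\mathrm{id}\otimes\mathcal R^\dagger)(\Phi),\qquad\|\psi\|_Q\equiv\|Q^{1/2}\psi\|\le\|\psi\|.$$
A product state has Bell fidelity at most $1/2$, so
$$\|\psi\|_Q^2\ge\tfrac12\|\psi\|^2\quad\text{for every product vector }\psi.\tag{8}$$
The encoded state of the reference qubit and the mode is a mixture of unit vectors $\Psi$. It suffices to bound, for each of them,
$$\varepsilon=\sum_k\int d\theta\,g(\theta)\,\|A_kR(\theta)\Psi\|_Q^2,$$
where $g$ is the Gaussian density of variance $\gamma_{\rm ph}$. Below, $\Pr$ and $\mathbb E$ refer to the photon-number distribution of $\Psi$.

### C.1 Losses from a narrow state

**Lemma 2.** *Let $\psi\ne0$ be supported on photon numbers $n_0,\dots,n_0+s$. Let $k_0\ge0$ be an integer with $n_0-k_0\ge3600s^2$, and put $D=40s$. Then the average of $\|A_k\psi\|_Q^2/\|A_k\psi\|^2$ over $k=k_0,\dots,k_0+D$ is at least $1/16$.*

*Proof.* For $s=0$, use Eq. (8). Otherwise, let $v_k=\eta^{\hat n/2}\hat a^k\psi\propto A_k\psi$. Take complex $\zeta$ with $\eta|\zeta|^2=n_0-k_0+s$, and put $b_k=|\zeta|^{-2k}\|v_k\|^2$.

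The ratio $b_{k+1}/b_k$ is the mean photon number of $v_k$ divided by $n_0-k_0+s$. It lies in $[1-41/(3600s),\,1]$. Hence $b/2\le b_k\le b$ throughout the range, where $b\equiv b_{k_0}$.

Write $\psi=\sum_n\psi_n\otimes|n\rangle$ and $\chi=\sum_{k=k_0}^{k_0+D}\zeta^{-k}v_k$. Let $\Pi$ project onto photon numbers $l\in[n_0+s-k_0-D,\ n_0-k_0]$. For such $l$, every $n$ in the support of $\psi$ contributes to $\langle l|\chi\rangle$, and
$$\langle l|\chi\rangle=\frac{\eta^{l/2}\zeta^l}{\sqrt{l!}}\sum_n\zeta^{-n}\sqrt{n!}\;\psi_n.$$
So $\Pi\chi$ is a product vector. By the triangle inequality and Eq. (8),
$$\|\chi\|_Q^2\ge\tfrac12\|\Pi\chi\|_Q^2-\|(1-\Pi)\chi\|^2\ge\tfrac14\|\chi\|^2-\tfrac54\|(1-\Pi)\chi\|^2.$$
Averaging over $\arg\zeta$ removes the cross terms in $k$. Also, $(1-\Pi)v_k=0$ except for the first $s$ and last $s$ values of $k$. Therefore
$$\sum_kb_k\frac{\|v_k\|_Q^2}{\|v_k\|^2}\ge\frac{(D+1)b}8-\frac54\cdot2sb\ge\frac{(D+1)b}{16}.$$
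The claim follows from $b_k\le b$. ∎

### C.2 High energies

Suppose that $\Pr(n>\gamma^{-6})\ge1/2$. The dephasing channel also has the Kraus operators
$$E_x=(2\gamma_{\rm ph}/\pi)^{1/4}e^{-\gamma_{\rm ph}(\hat n-x)^2},\qquad x\in\mathbb R.$$
Let $s=2\lceil1/\gamma\rceil$, and let $\psi_x$ be the part of $E_x\Psi$ with $|n-x|\le s/2$. The discarded parts have total weight $o(1)$. The $\psi_x$ with $x\ge\gamma^{-6}/2$ have total weight at least $1/2-o(1)$.

Fix such an $x$, and split the values of $k$ into consecutive blocks of length $40s+1$. Keep the blocks that meet $|k-(1-\eta)x|\le\sqrt x$. By Chebyshev's inequality, they carry a fraction $1-O(\gamma)$ of $\sum_k\|A_k\psi_x\|^2$. In these blocks, for $n$ in the support of $\psi_x$,
$$\frac{\ell_{k+1}(n)}{\ell_k(n)}=\frac{(n-k)(e^\gamma-1)}{k+1}=1+O(\gamma^2).$$
The weights $\|A_k\psi_x\|^2$ within a block thus differ by less than a factor of two. Lemma 2 applies to each kept block and gives $\sum_k\|A_k\psi_x\|_Q^2\ge[1/32-o(1)]\,\|\psi_x\|^2$.

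We restore the discarded parts using $\|\psi+\psi'\|_Q^2\ge\frac12\|\psi\|_Q^2-\|\psi'\|^2$, and integrate over $x$. This gives $\varepsilon\ge1/128-o(1)$, which is more than we need.

### C.3 Lower energies

Suppose instead that $\Pr(n\le\gamma^{-6})\ge1/2$.

**Step 1: a narrow range.** Let $y(n)\equiv\sqrt{n+n^2/t^2}$. Its derivative is at least $\max\{1/(2\sqrt n),\,1/t\}$. Fix a real $x\in(0,\gamma^{-6}]$, to be chosen in Step 4, and put $d_n\equiv y(n)-y(x)$. Then
$$|d_n|\ge\max\{|\sqrt n-\sqrt x|,\ |n-x|/t\}.$$
Let $\omega=10^{-3}$, and let $W$ be the set of integers $n\ge0$ with $|d_n|\le\omega$. Assume that $W$ is nonempty, let $s$ be its diameter, and put $D=40s$. We have
$$s\le4\omega\min\{\sqrt x,t\},\qquad D\le0.16\min\{\sqrt x,t\}.$$
If $s\ge1$, then $\sqrt x\ge250$ and $|n-x|\le3\omega\sqrt x$ on $W$. With $k_0\equiv\lfloor(1-\eta)x\rfloor$, the hypothesis of Lemma 2 holds for vectors supported on $W$.

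**Step 2: the loss weights.** For $k=k_0+j$ with $0\le j\le D$,
$$\ell_k(n)=\ell_{k_0}(n)\,(e^\gamma-1)^j\,\frac{k_0!}{k!}\prod_{i=0}^{j-1}(n-k_0-i).$$
Define
$$z\equiv\frac{n-k_0}{x-k_0},\qquad\bar\ell\equiv(e^\gamma-1)^j(x-k_0)^j\,\frac{k_0!}{k!}\,\max_n\ell_{k_0}(n).$$
There is an absolute constant $c_0>0$ such that
$$\ell_k(n)\le\bar\ell z^j\ \text{ for }n\ge k,\qquad\ell_k(n)\ge c_0\bar\ell\ \text{ on }W,\qquad\bar\ell\ge\gamma^{O(t)}.\tag{9}$$

The first bound is immediate. For the second, Step 1 shows that the product over $i$ is at least $0.9(x-k_0)^j$ on $W$. Moreover, $\ell_{k_0}(n)/\ell_{k_0}(n-1)=\eta n/(n-k_0)$, so $\ell_{k_0}$ peaks at $\lfloor k_0/(1-\eta)\rfloor$. The peak is within $O(1/\gamma)$ of every point of $W$, and the ratio is $1+O(\gamma)$ in between.

For the third bound, $(1-\eta)\ell_{k_0}(n)$ is a negative binomial distribution of $n+1$, with mean $(k_0+1)/(1-\eta)$. Markov's inequality gives $\max_n\ell_{k_0}(n)\ge1/[4(k_0+1)]$. The rest of $\bar\ell$ is at least $(\gamma/2)^j$, since $k\le x$.

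**Step 3: a filter.** To cancel the growth of $z^j$, use the polynomial $h(n)\equiv(2-z)^{\lceil j/2\rceil}$. Since $z(2-z)\le1$, we have $z^jh^2\le2$ for $0\le z\le2$. For $z\ge2$ we have $z^jh^2\le z^{3j}$. On $W$, Step 1 gives $|h-1|\le\omega$.

For a constant $\nu\ge1/\omega$, and with $\operatorname{sinc}u\equiv\sin u/u$, define
$$F(u)\equiv\operatorname{sinc}^2(\nu u)\operatorname{sinc}^{4D}(u/D),\qquad f(n)\equiv F\big(y(n)-y(x)\big)+F\big(y(n)+y(x)\big).$$
The second factor of $F$ is omitted if $D=0$. Then $f(n)\ge1/2$ whenever $|d_n|\le1/\nu$.

If $D\ge1$ and $z\ge2$, then $|d_n|\ge\sqrt{xz}/4\ge D\sqrt z$. The second factor of $F$ is then at most $z^{-2D}$ in both terms of $f$. Together with Eq. (9), these bounds give, in all cases,
$$h(n)^2f(n)^2\,\ell_k(n)\le8\bar\ell\,(\nu d_n)^{-4}\qquad\text{for }n\notin W.$$

Define
$$M\equiv\Pr(|d_n|\le1/\nu),\qquad B\equiv\mathbb E\big[(\nu d_n)^{-4}\,\mathbf 1_{n\notin W}\big].$$
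Suppose $M>0$, and let $\psi$ be the part of $f(\hat n)\Psi$ supported on $W$. Lemma 2 provides a $k$ with $\|A_k\psi\|_Q\ge\|A_k\psi\|/4$. Equation (9) gives $\|A_k\psi\|^2\ge c_0\bar\ell M/4$. Since $A_k^\dagger A_k$ is diagonal, the triangle inequality yields, for this $k$,
$$\|A_k(hf)(\hat n)\Psi\|_Q\ge\big(\tfrac14-\omega\big)\|A_k\psi\|-\sqrt{8\bar\ell B}\ge\sqrt{\bar\ell}\,\Big(\tfrac1{10}\sqrt{c_0M}-3\sqrt B\Big).$$

**Step 4: the choice of $x$.** Integrate with respect to $y(x)$ over its range, whose length is at most $\gamma^{-6}$. Exchanging the integral with the sum over $n$ gives
$$\int M\ge\frac1{2\nu},\qquad\int B\le\frac2{3\nu^4\omega^3}.$$
Fix $\nu$ to be an absolute constant so large that $\int(M-3600B/c_0)\ge1/(4\nu)$. For some $x$, then, $M-3600B/c_0\ge\gamma^6/(4\nu)$. In particular $M>0$, so $W$ is nonempty, and
$$\|A_k(hf)(\hat n)\Psi\|_Q^2\ge c_0\bar\ell M/400\ge\gamma^{O(t)}.\tag{10}$$

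**Step 5: the filter is made of small rotations.** The function $f$ is even in $y(n)$, so it is entire in $n$. With $\tau\equiv2\nu+4$, we have $|F(u)|\le e^{\tau|\operatorname{Im}u|}$ and $|y(n)|\le|n|/t+t/2$. Thus $hf$ has exponential type at most $\tau/t$.

For real $n$, we have $|\operatorname{Im}y(n)|\le t/2$, so $|f|\le2e^{\tau t/2}$. We also have $|h|\le(3+|n|)^D$. For $|n|\ge\gamma^{-7}$, both arguments of $F$ are real and exceed $|n|/3t$ in modulus, so
$$|f|\le2\,(3t/|n|)^2\,(3tD/|n|)^{4D}.$$
As $D\le t$, it follows that $\int_{\mathbb R}|hf|^2\,dn\le\gamma^{-O(t)}$.

The Paley–Wiener theorem states that an entire function of exponential type at most $\sigma$, square integrable on the real line, has its Fourier transform supported in $[-\sigma,\sigma]$. Hence
$$(hf)(\hat n)=\int_{-\tau/t}^{\tau/t}a(\theta)R(\theta)\,d\theta,\qquad\int|a(\theta)|^2\,d\theta\le\gamma^{-O(t)}.$$
The triangle and Cauchy–Schwarz inequalities now give
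$$\|A_k(hf)(\hat n)\Psi\|_Q^2\le\varepsilon\int_{-\tau/t}^{\tau/t}\frac{|a(\theta)|^2}{g(\theta)}\,d\theta\le\varepsilon\,\gamma^{-O(t)}\exp\!\Big(\frac{\tau^2}{2\gamma_{\rm ph}t^2}\Big).$$
Comparing with Eq. (10), we find
$$\varepsilon\ge\exp\Big[-O\big(t\ln(1/\gamma)\big)-O\big(1/\gamma t^2\big)\Big]=e^{-O(\Lambda)}.$$
This proves Theorem 3(ii). ∎
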